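\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Nonuniqueness of extinction profiles for the total variation flow on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A solution $u$ to the total variation flow that vanishes at time $T$ is known to have extinction profiles, that is, limits of $u(t)/(T-t)$ along subsequences. We show that the full limit may fail to exist on a space with a doubling measure and a Poincar\'e inequality. On the plane with any polygonal norm, every compact connected metric space is homeomorphic to the set of extinction profiles of a compactly supported Lipschitz solution. The result covers the anisotropic total variation flow of image processing, for which we obtain counterexamples in every dimension $N\ge2$.
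\end{abstract}

\section{Introduction}

The total variation flow (TVF) on a metric measure space is the $L^2$ gradient flow of the total variation. On Euclidean space it is given by the equation $\partial_tu=\operatorname{div}(Du/|Du|)$. On $\R^N$ with the maximum norm it is the anisotropic flow
\begin{equation}\label{l1flow}
\frac{\partial u}{\partial t}=\sum_{j=1}^N\frac{\partial}{\partial x_j}\Bigl(\operatorname{sgn}\frac{\partial u}{\partial x_j}\Bigr),
\end{equation}
which is a standard model in image processing, see \cite{LMM,Moll}. Buffa, Kinnunen and Pacchiano Camacho \cite{BKP} began the regularity theory of the TVF on spaces with a doubling measure and a Poincar\'e inequality. They characterized the points at which a variational solution is continuous, extending the Euclidean result in \cite{DGK}. Here we study the next order of regularity, namely differentiability in time.

A gradient flow of a convex functional has a right derivative at every positive time \cite{Brezis}. The left derivative is more delicate, and it matters most at the extinction time $T$, when the solution becomes zero. There the question is whether
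\begin{equation}\label{question}
\lim_{t\uparrow T}\frac{u(t)}{T-t}
\end{equation}
exists, in other words, whether a solution has a definite shape as it disappears.

Andreu, Caselles, D\'iaz and Maz\'on \cite{ACDM} proved in the Euclidean case that \eqref{question} exists along subsequences and that the limits are eigenfunctions of the $1$-Laplacian. This was extended to homogeneous convex functionals in \cite{BB,BBCN} and to the TVF on metric measure spaces by G\'orny and Maz\'on \cite{GM}. These limits are used to compute nonlinear eigenfunctions \cite{BBT}. The general theory allows several accumulation points, see \cite[Remark 2.6]{BB}. The full limit is known to exist in special cases. Bonforte and Figalli \cite{BF} identified it on the real line for nonnegative compactly supported data. For \eqref{l1flow} in the plane, data that are piecewise constant on rectangles lead to an explicit finite dimensional evolution \cite{LMM}. For the fast diffusion equation the corresponding limit exists by a \L ojasiewicz inequality \cite{FS}. To our knowledge, no solution to a TVF with more than one extinction profile was known.

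Our main result, Theorem \ref{main}, gives a negative answer in the class of spaces considered in \cite{BKP,GM}. \emph{Equip $\R^2$ with the Lebesgue measure and any norm whose unit ball is a polygon. Then every nonempty compact connected metric space is homeomorphic to the set of accumulation points in \eqref{question} for some nonnegative, compactly supported solution that is Lipschitz continuous in space and time.} The accumulation points of a precompact curve always form a compact connected set, so there is no further topological restriction. The same conclusion, with bounded compactly supported solutions, holds for \eqref{l1flow} in every dimension $N\ge3$. In the plane we also obtain counterexamples for the Dirichlet and Neumann problems in every open set. As a consequence, the spectral response $t\,\partial_t^2u$, on which the nonlinear spectral decompositions of \cite{BGMEC,Gilboa} are based, need not be a measure. Polygonal norms are dense among planar norms, but the proof uses their corners and does not apply to the Euclidean norm itself.

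Bounded nonconvergent solutions of semilinear heat equations were constructed in \cite{PR,PS} by designing the equation. Here the equation is given, and all the information has to be placed in the initial datum. We start from an eigenfunction whose level sets, over a range of levels, are bounded from above by scaled copies of the unit sphere. These copies stand on a flat terrace and can slide along it at no cost in energy. In the logarithmic time $\tau=-\log(T-t)$, a force of size $o(1/\tau)$ is enough to keep them wandering forever. We store this force in two thin layers on the terrace. Their gradients lie in the normal cone of a vertex of the unit ball, so each of their points stays at rest until the rest of the solution descends to its level. We prescribe the motion of one corner of the level sets, solve the equation exactly from one side to the next, and read off the two layers from the result. The main point is to show that the layers obtained in this way have the required monotonicity. The law of motion of a side is the crystalline curvature of \cite{AG,Taylor}. Solving a diffusion equation sideways to find its boundary control is an idea from control theory, see \cite{LMR}.

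Section \ref{prelim} collects facts on total variation and convex polygons. Section \ref{flow} defines solutions and gives a criterion for recognizing them. The sideways construction is carried out in Section \ref{chains}, and it is turned into a solution in Section \ref{construction}. The main theorem and its consequences are in Section \ref{final}.

\section{Preliminaries}\label{prelim}

\subsection{$BV$ functions on normed spaces}

Let $X$ be $\R^N$ with the Lebesgue measure and the distance induced by a norm with closed unit ball $B$. The measure is doubling and $X$ supports a Poincar\'e inequality. Let $\phi(\xi)=\max_{p\in B}p\cdot\xi$ be the dual norm. The minimal weak upper gradient of a Lipschitz function $g$ is $\phi(\nabla g)$, and the total variation in the sense of \cite{Miranda} is
\[
J(g)=\|Dg\|(X)=\int_{\R^N}\phi(Dg).
\]
We write $P(E)=J(\one_E)$ for the perimeter and $|E|$ for the measure of a set $E$. Lengths and distances below are Euclidean. We use the coarea formula and the fact that every $g\in L^2(\R^N)$ with $J(g)<\infty$ is the $L^2$ limit of functions $g_j\in C_c^\infty(\R^N)$ with $J(g_j)\to J(g)$.

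\begin{lemma}\label{constant}
Let $g,U\ge0$ be Lipschitz functions and assume that $g$ has compact support. If there is $p\in B$ with $\phi(\nabla U)=-p\cdot\nabla U$ almost everywhere, then $J(\min\{g,U\})\le J(g)$.
\end{lemma}

\begin{proof}
The function $(g-U)_+$ has compact support, so its gradient has integral zero. Therefore
\[
\int_{\{U<g\}}\phi(\nabla U)\dd x=-\int_{\{U<g\}}p\cdot\nabla U\dd x=-\int_{\{U<g\}}p\cdot\nabla g\dd x\le\int_{\{U<g\}}\phi(\nabla g)\dd x.\qedhere
\]
\end{proof}

\subsection{Polygonal norms}

Let $N=2$ and let the unit ball be a polygon $W$ with vertices $p_0,\dots,p_m$ in counterclockwise order. A linear change of variables is an isometry onto another such space and multiplies the measure by a constant, so it does not affect the flow. We may thus assume that
\[
p_0=(1,-1)\quad\text{and}\quad p_m=p_{-1}=(-1,-1).
\]
For $0\le i\le m$, let $\nu_i$ be the outer normal of the side $[p_{i-1},p_i]$, normalized by $\nu_i\cdot p_i=1$, and let $\alpha_i=|p_i-p_{i-1}|/|\nu_i|$. Then $\nu_0=-e_2$. Since $-e_2$ is the midpoint of side $0$, we have
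\begin{equation}\label{normals}
1+\nu_i\cdot e_2>0\quad(1\le i\le m),\qquad
\nu_1\cdot e_1=1+\nu_1\cdot e_2,\qquad
-\nu_m\cdot e_1=1+\nu_m\cdot e_2.
\end{equation}
Let $K=W+e_2$. The bottom side of $K$ is $[-e_1,e_1]$.

For a nonempty compact convex set $F$, let $h_F(\nu)=\max_{x\in F}\nu\cdot x$. Its perimeter is twice the mixed area of $F$ and $W$. The symmetry of the mixed area and Minkowski's inequality, see \cite[Chapters 5 and 7]{Schneider}, give
\begin{equation}\label{mixed}
P(F)=\sum_{i=0}^m\alpha_ih_F(\nu_i)\qquad\text{and}\qquad P(F)^2\ge4|W||F|.
\end{equation}
If $F$ has empty interior, we let $P(F)\ge0$ denote the sum in \eqref{mixed}. Note that $P(K)=2|K|$.

For $H\in\R^{m+1}$, let
\[
Q[H]=\{x\in\R^2:\nu_i\cdot x\le H_i\text{ for }0\le i\le m\}.
\]
If the numbers $H_i$ are close to $h_{\rho K}(\nu_i)$ for some $\rho\in[\frac12,5]$, then $Q[H]$ has a side on each of the $m+1$ lines $\nu_i\cdot x=H_i$, and its vertices are close to those of $\rho K$.

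The next lemma determines the speed of the top plateau of our solution. For convex sets $E$, criteria of this type are due to Bellettini, Novaga and Paolini \cite{BNP}.

\begin{lemma}\label{core}
There exists $\eps_0=\eps_0(W)>0$ with the following property. Let $Q=Q[H]$, where $|H_i-h_K(\nu_i)|\le\eps_0$ for all $i$. Let $E\subset Q$ be a measurable set such that $Q\setminus E$ lies within distance $\eps_0$ of $\{e_1,-e_1\}$. Then $\Lambda=P(Q)/|E|$ belongs to $[\frac32,\frac52]$, and
\[
\Lambda|F\cap E|\le P(F)\quad\text{for every compact convex set }F\subset Q.
\]
\end{lemma}

\begin{proof}
We have $\Lambda\to2$ as $\eps_0\to0$, uniformly in $Q$ and $E$. By \eqref{mixed},
\[
\frac{|F\cap E|}{P(F)}\le\frac12\Bigl(\frac{|F|}{|W|}\Bigr)^{1/2}<\frac34
\]
for convex sets $F\subset Q$ of positive area. By this bound and the Blaschke selection theorem, the ratio on the left attains its maximum at some $F$. Replacing $F$ by $Q[(h_F(\nu_i))_i]$, which contains $F$ and has the same perimeter, we may assume that $F$ is a polygon of this form. The maximum is at least $1/\Lambda$, so $|F|\ge4|W|/\Lambda^2$. Thus $F$ fills almost all of $Q$, and by convexity it is close to $K$ when $\eps_0$ is small.

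Suppose that $h_F(\nu_i)<H_i$ for some $i$, and increase this number by a small $\theta>0$. Then $P(F)$ increases by $\alpha_i\theta$. The part of side $i$ away from $\pm e_1$ has length close to $|p_i-p_{i-1}|$, so $|F\cap E|$ increases by at least $\frac34\alpha_i\theta$. This increases the ratio, which is impossible. Hence $F=Q$.
\end{proof}

\section{Total variation flow}\label{flow}

\begin{definition}
A function $u\in C([0,\infty);L^2(X))$, locally absolutely continuous on $(0,\infty)$, is a solution to the TVF if for almost every $t>0$ we have
\begin{equation}\label{solution}
J(u(t))\le J(g)+\int_X\partial_tu(t)\,(g-u(t))\dd x\quad\text{for every }g\in L^2(X).
\end{equation}
If $T\in(0,\infty)$ is the first time at which $u$ vanishes, an extinction profile of $u$ is an $L^2$ limit of $u(t_j)/(T-t_j)$ along a sequence $t_j\uparrow T$. The set of extinction profiles, with the $L^2$ distance, is denoted by $\omega(u)$.
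\end{definition}

For each initial datum in $L^2(X)$ there is exactly one solution \cite[Theorem 3.2]{Brezis}. Choosing $g=u(t)-\varphi(t)$ and integrating in time gives the variational inequality in \cite[Section 1]{BKP}.

We say that $f\in L^2(X)$ calibrates $w\in L^2(X)$ if
\begin{equation}\label{calibrates}
\int_Xfg\dd x\le J(g)\quad\text{for every }g\in C_c^\infty(\R^N),\qquad\text{and}\qquad J(w)\le\int_Xfw\dd x.
\end{equation}
The first inequality extends to all $g\in L^2(X)$ by approximation. Hence \eqref{solution} holds if $-\partial_tu(t)$ calibrates $u(t)$. In the plane it is enough to test with convex sets.

\begin{lemma}\label{hull}
Let $N=2$ and let $f\in L^2(\R^2)$ be nonnegative. If $\int_Ff\dd x\le P(F)$ for every compact convex set $F$, then the first inequality in \eqref{calibrates} holds.
\end{lemma}

\begin{proof}
For almost every $s>0$, the set $\{g>s\}$ has finitely many components, each with a smooth boundary. The outer boundary of a component $E$ passes through the extreme points of its closed convex hull $F$ in cyclic order. The triangle inequality gives $P(F)\le P(E)$, and so $\int_Ef\dd x\le P(E)$. We sum over the components, integrate over $s>0$ and apply the coarea formula.
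\end{proof}

\section{Moving polygonal chains}\label{chains}

In Sections \ref{chains} and \ref{construction} we work in the plane and use negative times, with extinction at $t=0$. We fix a small number $\eps=\eps(W)>0$. The constants in $O(\eps)$ depend only on $W$. Let $\mathcal C$ be the set of functions $c\in C^\infty(\R)$ that vanish outside $[2,3]$ and satisfy $|c'|\le\eps$, with the supremum distance.

\begin{definition}
A slow path is a smooth function $c=c(\rho,\tau)$ on $\R\times[1,\infty)$ such that $c(\cdot,\tau)\in\mathcal C$ for every $\tau$, each derivative $\partial_\rho^j(\tau\partial_\tau)^lc$ is bounded, and $\tau\partial_\tau c\to0$ uniformly as $\tau\to\infty$.
\end{definition}

Fix a slow path $c$. It will be the horizontal displacement of the level set of size $\rho$. To describe the terrace, fix $\delta\in C^\infty(\R)$ with
\[
\delta(1)=0,\qquad 0\le\delta'\le\eps,\qquad\delta'=0\text{ on }[2,3],\qquad\delta'=\eps\text{ outside }(1,4).
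\]
Let $\eta(\rho)=\exp(-\operatorname{dist}(\rho,[1,4])^{-4})$, with $\eta=0$ on $[1,4]$. For $\rho>0$ and $t<0$, set
\[
\gamma(\rho)=-\int_1^\rho\frac{\eta(r)}{r^2}\dd r,\qquad
S(\rho,t)=\frac{|t|}\rho+\gamma(\rho),\qquad
\tau=\tau(\rho,t)=-\log(|t|+\eta(\rho)).
\]
The number $S(\rho,t)$ will be the value of the solution on the level line of size $\rho$. The term $\gamma$ vanishes on $[1,4]$ and serves to make the solution continuous.

The independent variables are $\rho$ and $t$, and we write $\partial_\tau=e^{-\tau}\partial_t$, so that $\partial_\tau\tau=1$. Then
\begin{equation}\label{Sder}
\partial_tS=-\frac1\rho\qquad\text{and}\qquad\partial_\rho S=-\frac{e^{-\tau}}{\rho^2}.
\end{equation}
We work in the rectangle
\[
R=[1-d,4+d]\times[-T,0),\qquad 0<d\le\eps.
\]
By decreasing $d$ and $T$ we can make $\inf_R\tau$ as large as we wish. The symbol $o(1)$ refers to $\tau\to\infty$, and we always assume that such terms are small compared with $\eps$ on $R$.

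We define a chain of points $q_0,\dots,q_m$ depending on $(\rho,t)\in R$. The first point is
\[
q_0=\bigl(\rho+c(\rho,\tau),\ \delta(\rho)+\rho\tau^{-1/2}\bigr).
\]
For $i=1,\dots,m$ we set, recursively,
\begin{equation}\label{recursion}
h_i=\nu_i\cdot q_{i-1},\qquad
\theta_i=\frac{\partial_\tau h_i}{\rho\,\partial_\rho h_i},\qquad
\ell_i=\frac\rho{1-\theta_i},\qquad
q_i=q_{i-1}+\ell_i(p_i-p_{i-1}).
\end{equation}
The deviation of the chain from a translate of $\rho\,\partial W$ is $r_i=q_i-q_0-\rho(p_i-p_0)$.

\begin{lemma}\label{estimates}
If $d$ and $T$ are small enough, then the functions in \eqref{recursion} are well defined and smooth in $R$. They satisfy $C^{-1}\le\partial_\rho h_i\le C$, $\ell_i=\rho+o(1)$ and $r_i=o(1)$. Moreover,
\begin{align}
|\partial_\rho r_i|&\le C\tau^{-1},&|\partial_\tau r_i|&\le C\tau^{-2}&&\text{if }\rho\in[1,4],\label{inner}\\
|\partial_\rho r_i|+|\partial_\rho(\rho\tau^{-1/2})|&\le C\tau^{-1/4},&|\partial_\tau r_i|&\le C\tau^{-7/4}&&\text{if }\rho\notin[1,4].\label{outer}
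\end{align}
\end{lemma}

\begin{proof}
We use induction on $i$, starting from $r_0=0$. If the estimates hold for $r_{i-1}$, then
\[
\partial_\rho h_i=1+\nu_i\cdot e_2+O(\eps)+o(1)\qquad\text{and}\qquad\partial_\tau h_i=o(1).
\]
By \eqref{normals}, after decreasing $d$ and $T$, the functions $\partial_\rho h_i$ and $1-\theta_i$ are bounded away from zero. Thus $q_i$ is smooth in $R$, and
\begin{equation}\label{step}
r_i=r_{i-1}+\frac{\rho\,\theta_i}{1-\theta_i}(p_i-p_{i-1}).
\end{equation}
Each step loses one derivative, so we carry bounds for all derivatives through the induction. The recursion is local, and the two ranges of $\rho$ can be treated separately.

For $\rho\in(1,4)$, the function $\tau$ does not depend on $\rho$. Let $\mathcal A$ be the algebra of smooth functions in this range that remain bounded under every finite string of the operators $\partial_\rho$ and $\tau\partial_\tau$. It contains the components of $q_0$, and the reciprocal of each of its elements that is bounded away from zero. If $r_{i-1}\in\tau^{-1}\mathcal A$, then $h_i\in\mathcal A$. Hence $\theta_i\in\tau^{-1}\mathcal A$, and $r_i\in\tau^{-1}\mathcal A$ by \eqref{step}. This gives \eqref{inner}.

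For $\rho\notin[1,4]$, we have $c=0$. Define $\mathcal B$ in this range as above, with the operators $\partial_\tau$ and $\mathcal D=\tau^{-5/4}\partial_\rho$. We have $|\eta^{(j)}|\le C_j\eta|\log\eta|^{5j/4}$ and $\eta\le e^{-\tau}$, so the functions $\eta_j=e^\tau\tau^{-5j/4}\eta^{(j)}$ are bounded. A direct computation gives
\[
\mathcal D\tau=-\eta_1,\qquad
\partial_\tau\eta_j=\Bigl(1-\frac{5j}{4\tau}\Bigr)\eta_j,\qquad
\mathcal D\eta_j=\eta_{j+1}-\Bigl(1-\frac{5j}{4\tau}\Bigr)\eta_1\eta_j.
\]
Consequently $\mathcal B$ contains all $\eta_j$, all negative powers of $\tau$ and all smooth functions of $\rho$. It also follows that $\partial_\rho(\rho\tau^{-1/2})\in\tau^{-1/4}\mathcal B$. Let
\[
\mathcal S=\{f\in\mathcal B:\partial_\tau f\in\tau^{-1/4}\mathcal B\}.
\]
This algebra contains the smooth functions of $\rho$, the set $\tau^{-1/4}\mathcal B$, and the reciprocal of each of its elements that is bounded away from zero. If $r_{i-1}\in\tau^{-3/2}\mathcal S$, then
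\[
\partial_\rho r_{i-1}\in\tau^{-1/4}\mathcal B\qquad\text{and}\qquad\partial_\tau r_{i-1}\in\tau^{-7/4}\mathcal B.
\]
Hence $\partial_\rho h_i\in\mathcal S$ and $\partial_\tau h_i\in\tau^{-3/2}\mathcal S$. Therefore $\theta_i\in\tau^{-3/2}\mathcal S$, and $r_i\in\tau^{-3/2}\mathcal S$ by \eqref{step}. This gives \eqref{outer}.
\end{proof}

Let $\rho_i(\cdot,t):\R\to[1-d,4+d]$ be the inverse of $h_i(\cdot,t)$, extended continuously by constants. The heights of the two ends of the chain are described by
\[
G_1(y,t)=e_2\cdot q_0(\rho_1(y,t),t)\qquad\text{and}\qquad G_m(y,t)=e_2\cdot q_m(\rho_m(y,t),t).
\]
These functions are locally Lipschitz in $\R\times[-T,0)$. The next lemma is the key step. It says that both ends trace curves that rise outwards and sink in time, whichever way the chain slides.

\begin{lemma}\label{ends}
If $d$ and $T$ are small enough, then for $i\in\{1,m\}$ we have, almost everywhere,
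\[
-\frac\eps2\le G_i\le5\eps,\qquad0\le\partial_yG_i\le C,\qquad\partial_tG_i\le-1.
\]
\end{lemma}

\begin{proof}
Let $(a,b)$ be the coordinates of $q_0$ if $i=1$, and of $q_m$ if $i=m$. Then
\[
(a,b)=\bigl(\pm\rho+c,\ \delta+\rho\tau^{-1/2}\bigr)+r,
\]
where $r$ is $r_0$ or $r_m$, and the sign is that of $\nu_i\cdot e_1$. The first claim follows.

For $\rho\in[1,4]$, \eqref{inner} gives $\partial_\rho b=\delta'+\tau^{-1/2}+O(\tau^{-1})>0$. For $\rho\notin[1,4]$, \eqref{outer} gives $\partial_\rho b=\eps+O(\tau^{-1/4})>0$. Since $\partial_yG_i$ equals $\partial_\rho b/\partial_\rho h_i$ or zero, the second claim follows.

In both ranges we have
\[
\partial_\tau b=-\tfrac12\rho\tau^{-3/2}+o(\tau^{-3/2})\qquad\text{and}\qquad\partial_\tau a=\partial_\tau c+o(\tau^{-3/2}).
\]
The function $\partial_\tau c=o(\tau^{-1})$ vanishes unless $\rho\in[2,3]$. There $\delta'=0$, so $\partial_\rho b=O(\tau^{-1/2})$. Hence $\partial_\rho b\,\partial_\tau a=o(\tau^{-3/2})$ throughout $R$. Moreover, $(\nu_i\cdot e_1)\partial_\rho a\ge C^{-1}$. Where $1-d<\rho_i<4+d$, we obtain
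\[
\partial_tG_i=e^\tau\Bigl(\partial_\tau b-\partial_\rho b\,\frac{\partial_\tau h_i}{\partial_\rho h_i}\Bigr)
=e^\tau\,\frac{\nu_i\cdot e_1}{\partial_\rho h_i}\bigl(\partial_\rho a\,\partial_\tau b-\partial_\rho b\,\partial_\tau a\bigr)
\le-C^{-1}e^\tau\tau^{-3/2}\le-1.
\]
Almost everywhere else, $\partial_tG_i=e^\tau\partial_\tau b\le-1$.
\end{proof}

\section{Construction of a solution}\label{construction}

From now on $d$ is fixed. Choose $\sigma>0$, small compared with $\eps$, such that $\gamma(1-d)>2\sigma$ and $\gamma(4+d)<-2\sigma$. Then decrease $T$ so that $(N+3)T\le\sigma$, where $N\ge2$ is the dimension in Theorem \ref{main}. For $|s|<\sigma$ and $t\in[-T,0)$, there is exactly one $\rho\in(1-d,4+d)$ with $S(\rho,t)=s$.

The solution will be a minimum of Lipschitz functions: one for each side, two that do not depend on time, and one that does not depend on $x$.

\subsection{The sides and the stationary layers}

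For $1\le i\le m$, let $v_i(y,t)$ be $S(\rho_i(y,t),t)$ truncated to $[-\sigma,\sigma]$. Where $|v_i|<\sigma$, \eqref{Sder} and \eqref{recursion} give
\begin{equation}\label{speed}
\partial_tv_i=\partial_tS-\partial_\rho S\,\frac{\partial_th_i}{\partial_\rho h_i}=-\frac{1-\theta_i}\rho=-\frac1{\ell_i}
\qquad\text{and}\qquad
\partial_yv_i=-\frac{|t|+\eta(\rho)}{\rho^2\,\partial_\rho h_i}<0.
\end{equation}
Thus $v_i$ is Lipschitz and nonincreasing in both variables, and it extends to $t=0$. The function $v_i(\cdot,0)$ is still strictly decreasing where its value is in $(0,\sigma)$, because $\eta(\rho)$ stays away from zero there as $t\uparrow0$.

For $|s|<\sigma$, let $H_i(s,t)=h_i(\rho,t)$, where $S(\rho,t)=s$, and let $Y_i(s)=\lim_{t\uparrow0}H_i(s,t)$. The limit is monotone, and
\[
v_i(y,t)\ge s\iff y\le H_i(s,t),\qquad v_i(y,0)\ge s\iff y\le Y_i(s).
\]
By Lemma \ref{estimates},
\begin{equation}\label{Ybound}
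1-O(\eps)\le\frac{Y_i(s)}{1+\nu_i\cdot e_2}\le4+O(\eps).
\end{equation}

Next we define the bottom side. For $0\le y\le2\eps$, let $2\ell_0(s,y)$ be the length of the segment
\begin{equation}\label{bottom}
\{x:x_2=-y,\ \nu_1\cdot x\le Y_1(s),\ \nu_m\cdot x\le Y_m(s)\}.
\end{equation}
By \eqref{normals} and \eqref{Ybound} we have $\frac12\le\ell_0\le5$. Also $\ell_0(s,y)=\ell_0(s,0)+\beta y$ with a constant $\beta=\beta(W)$. Define $H_0(s,t)$ by
\[
(1+\beta s)H_0(s,t)=\eps-t-\int_0^s\ell_0(r,0)\dd r.
\]
Since $\sigma$ is small, we have $\frac34\eps<H_0<2\eps$. Differentiation gives
\[
(1+\beta s)\partial_sH_0=-\ell_0(s,H_0)\qquad\text{and}\qquad(1+\beta s)\partial_tH_0=-1.
\]
Let $v_0(\cdot,t):\R\to[-\sigma,\sigma]$ be the inverse of $H_0(\cdot,t)$, extended continuously by constants. Then $v_0$ is Lipschitz, and $\partial_tv_0=-1/\ell_0$ almost everywhere in $\{|v_0|<\sigma\}$, as in \eqref{speed}. Set
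\[
v(x,t)=\min_{0\le i\le m}v_i(\nu_i\cdot x,t)\qquad\text{and}\qquad Q(s,t)=Q[(H_i(s,t))_i].
\]
Then $\{v(\cdot,t)\ge s\}=Q(s,t)$ and $\{v(\cdot,t)=s\}=\partial Q(s,t)$. If $S(\rho,t)=s$, then $H_i(s,t)=h_{\rho K}(\nu_i)+O(\eps)$. Hence $Q(s,t)$ has $m+1$ sides, and $q_1,\dots,q_{m-1}$ are among its vertices. The points $q_0$ and $q_m$ lie on sides $1$ and $m$, because their heights exceed $-H_0$.

For $i\in\{1,m\}$, let
\[
t_i(x)=\sup\bigl(\{t\in[-T,0):G_i(\nu_i\cdot x,t)>x_2\}\cup\{-T\}\bigr)
\qquad\text{and}\qquad U_i(x)=v_i(\nu_i\cdot x,t_i(x)).
\]
Thus $U_i(x)$ is the value carried by the end of the chain when it passes through $x$. Let $U=\min\{U_1,U_m\}$.

Use $y=\nu_i\cdot x$ and $x_2$ as coordinates. By Lemma \ref{ends}, the function $t_i$ is Lipschitz, nondecreasing in $y$ and nonincreasing in $x_2$. Hence $U_i$ is Lipschitz, nonincreasing in $y$ and nondecreasing in $x_2$. This means that $-\nabla U_i$ is a nonnegative combination of $\nu_i$ and $\nu_0$, and therefore
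\begin{equation}\label{static}
\phi(\nabla U_1)=-p_0\cdot\nabla U_1\qquad\text{and}\qquad\phi(\nabla U_m)=-p_m\cdot\nabla U_m
\end{equation}
almost everywhere. Moreover, $U_i$ is strictly decreasing in $y$ where $0<U_i<\sigma$, so
\begin{equation}\label{null}
|\{U=s\}|=0\quad\text{for }0<s<\sigma.
\end{equation}

\begin{lemma}\label{sides}
Let $|s|<\sigma$ and $t\in[-T,0)$.
\begin{itemize}
\item[{\rm(i)}] For $0\le i\le m$, the part $\Gamma_i(s,t)$ of side $i$ of $Q(s,t)$ on which $U\ge s$ is a segment of length $\ell_i|p_i-p_{i-1}|$.
\item[{\rm(ii)}] If $s\ge|t|$, then $Q(s,t)$ and $E(s,t)=Q(s,t)\cap\{U\ge s\}$ satisfy the assumptions of Lemma \ref{core}.
\end{itemize}
\end{lemma}

\begin{proof}
Let $i\in\{1,m\}$, and let $x\in Q(s,t)$ satisfy $U_i(x)<s$. Since $v_i$ is nonincreasing in time, we have $t_i(x)>t$ and $v_i(\nu_i\cdot x,0)<s$. Therefore
\[
-2\eps<x_2<G_i(\nu_i\cdot x,t)\le5\eps\qquad\text{and}\qquad\nu_i\cdot x>Y_i(s).
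\]
By \eqref{normals} and \eqref{Ybound}, this forces $x_1\ge1-O(\eps)$ if $i=1$, and $x_1\le-1+O(\eps)$ if $i=m$. In particular, the set $\{U_i<s\}$ can meet only sides $0$ and $i$.

On side $i$, for $i\in\{1,m\}$, the function $v_i$ equals $s$ and is strictly decreasing in time. So $U_i(x)<s$ holds there exactly when $x_2<G_i(\nu_i\cdot x,t)$, that is, below the end of the chain. We conclude that $\Gamma_j(s,t)=[q_{j-1},q_j]$ for all $1\le j\le m$. On side $0$ we have $x_2<-\eps/2$, and so $t_1(x)=t_m(x)=0$. Hence $\Gamma_0(s,t)$ is the segment \eqref{bottom} with $y=H_0(s,t)$. This proves (i).

If $s\ge|t|=S(1,t)$, then $1-d<\rho\le1$. Thus $H_i(s,t)=h_K(\nu_i)+O(\eps)$, and the first part of the proof shows that $Q(s,t)\setminus E(s,t)$ lies within distance $O(\eps)$ of $\{e_1,-e_1\}$. This proves (ii).
\end{proof}

\subsection{The top plateau}

For $|t|\le s\le3|t|$, let
\[
\Lambda(s,t)=\frac{P(Q(s,t))}{|E(s,t)|}\in\Bigl[\frac32,\frac52\Bigr].
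\]
This function is continuous by \eqref{null}. Extend it continuously by constants to all $s\in\R$. By Carath\'eodory's existence theorem, there is a Lipschitz function $M$ on $[-T,0]$ with
\[
M'(t)=-\Lambda(M(t),t)\qquad\text{and}\qquad M(0)=0.
\]
It satisfies $\frac32|t|\le M(t)\le\frac52|t|$. Finally, we define the Lipschitz function
\[
V(x,t)=\min\{M(t),\,v(x,t),\,U(x)\}\quad\text{on }\R^2\times[-T,0].
\]

\begin{prop}\label{solves}
For almost every $t\in(-T,0)$ and every $k\in(-\sigma,0]$, the function
\[
f=-\partial_tV(\cdot,t)\,\one_{\{V(\cdot,t)>k\}}
\]
is nonnegative and calibrates $(V(\cdot,t)-k)_+$.
\end{prop}

\begin{proof}
We omit $t$ from the notation. Let $\Sigma_i$ be the union of the segments $\Gamma_i(s)$ over $k<s<M$. These sets overlap only along curves. Two Lipschitz functions have the same derivatives almost everywhere on the set where they agree. Hence, for almost every $t$, we have almost everywhere
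\[
f=\Lambda(M)\ \text{ in }E(M),\qquad f=\frac1{\ell_i}\ \text{ in }\Sigma_i,\qquad f=0\ \text{ elsewhere}.
\]
The section of $\Sigma_i$ by the line $\nu_i\cdot x=H_i(s)$ is $\Gamma_i(s)$. By Lemma \ref{sides}(i) and Fubini's theorem,
\begin{equation}\label{strip}
\int_{\Sigma_i\cap\{y_1\le\nu_i\cdot x\le y_2\}}f\dd x=\alpha_i(y_2-y_1)
\quad\text{whenever }H_i(M)\le y_1\le y_2\le H_i(k).
\end{equation}

Let $F$ be a compact convex set. We claim that $\int_Ff\dd x\le P(F)$. We may assume that $F$ meets $Q(k)$. Let $s\in[k,M]$ be the largest number for which $F'=F\cap Q(s)$ is nonempty. If $s<M$, then $F'\subset\partial Q(s)$ has measure zero. If $s=M$, we apply Lemma \ref{core} and Lemma \ref{sides}(ii). In both cases,
\[
\int_{F'}f\dd x\le P(F')\le\sum_{i=0}^m\alpha_i\min\{h_F(\nu_i),H_i(s)\}.
\]
On the other hand, \eqref{strip} gives
\[
\int_{F\setminus Q(s)}f\dd x\le\sum_{i=0}^m\alpha_i\bigl(h_F(\nu_i)-H_i(s)\bigr)_+.
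\]
By \eqref{mixed}, the two right-hand sides add up to $P(F)$. This proves the claim, and Lemma \ref{hull} gives the first inequality in \eqref{calibrates}.

For $k<s\le M$, \eqref{strip} and the definition of $\Lambda$ give
\[
\int_{Q(s)}f\dd x=P(Q(M))+\sum_{i=0}^m\alpha_i(H_i(s)-H_i(M))=P(Q(s)).
\]
Let $g=(\min\{M,v\}-k)_+$. We have $g=(V-k)_+$ almost everywhere in $\{f\ne0\}$. By the coarea formula,
\[
\int_{\R^2}f\,(V-k)_+\dd x=\int_{\R^2}fg\dd x=\int_k^MP(Q(s))\dd s=J(g).
\]
Now $(V-k)_+=\min\{g,(U_1-k)_+,(U_m-k)_+\}$. By \eqref{static} and two applications of Lemma \ref{constant}, we have $J((V-k)_+)\le J(g)$. This is the second inequality in \eqref{calibrates}.
\end{proof}

\section{Nonuniqueness of the extinction profile}\label{final}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $W\subset\R^2$ be a convex polygon with $W=-W$, and let $\mathcal K$ be a nonempty compact connected metric space.
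\begin{itemize}
\item[{\rm(i)}] On $\R^2$ with unit ball $W$, there is a nonnegative, compactly supported solution $u$ to the TVF, Lipschitz continuous on $\R^2\times[0,\infty)$, such that $\omega(u)$ is homeomorphic to $\mathcal K$.
\item[{\rm(ii)}] Let $N\ge3$ and let $W'$ be the unit ball of any norm on $\R^{N-2}$. On $\R^N$ with unit ball $W\times W'$, there is a nonnegative, bounded, compactly supported solution $u$ to the TVF with $u(0)\in BV(\R^N)$, such that $\omega(u)$ is homeomorphic to $\mathcal K$.
\end{itemize}
In particular, for every $N\ge2$ there is a solution of \eqref{l1flow} for which the limit \eqref{question} does not exist, even in the sense of distributions.
\end{theorem}

\begin{proof}
\emph{Step 1: the slow path.} Choose nonzero functions $\chi_j\in C_c^\infty((2,3))$, $j\ge1$, with disjoint supports and $\|\chi_j\|_{C^j}\le2^{-j}\eps$. The set
\[
\mathcal H=\Bigl\{\sum_ja_j\chi_j:0\le a_j\le1\Bigr\}\subset\mathcal C
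\]
is convex, bounded in every $C^l$, and homeomorphic to the Hilbert cube. Every compact metric space embeds into the Hilbert cube, so we may assume that $\mathcal K\subset\mathcal H$.

Since $\mathcal K$ is compact and connected, from any of its points there starts a finite chain in $\mathcal K$ with steps shorter than $1/j$ that is $1/j$-dense in $\mathcal K$. Joining such chains for $j=1,2,\dots$ gives a sequence $(c_n)_{n\ge0}$ with $\|c_{n+1}-c_n\|_\infty\to0$ whose set of accumulation points is $\mathcal K$. Let $\psi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Then
\[
c(\cdot,\tau)=c_n+\psi(\log\tau-n)(c_{n+1}-c_n),\qquad n\le\log\tau\le n+1,
\]
is a slow path in $\mathcal H$. Its set of accumulation points as $\tau\to\infty$ is $\mathcal K$. We apply Sections \ref{chains} and \ref{construction} to this path.

\emph{Step 2: the solution.} For $N=2$, let $u=V_+$. By Proposition \ref{solves} with $k=0$, it solves the TVF on $[-T,0]$.

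For $N\ge3$, write $x=(x',x'')\in\R^2\times\R^{N-2}$ and let
\[
u(x,t)=\tilde u(x',t)\one_{W'}(x''),\qquad\text{where }\tilde u=(V-(N-2)t)_+.
\]
Let $f$ be the function in Proposition \ref{solves} with $k=(N-2)t$. Then
\[
-\partial_tu=\bigl(f+(N-2)\one_{\{\tilde u>0\}}\bigr)\one_{W'}.
\]
The dual norm is now $\phi_W(\xi')+\phi_{W'}(\xi'')$. Let $\|\cdot\|$ be the norm with unit ball $W'$. The vector field $x''\min\{1,\|x''\|^{2-N}\}$ takes values in $W'$ and has divergence $(N-2)\one_{W'}$. For $g\in C_c^\infty(\R^N)$, Proposition \ref{solves} and Fubini's theorem therefore give
\[
\int_{\R^2\times W'}fg\dd x\le\int_{\R^N}\phi_W(\nabla_{x'}g)\dd x
\quad\text{and}\quad
(N-2)\int_{\R^2\times W'}|g|\dd x\le\int_{\R^N}\phi_{W'}(\nabla_{x''}g)\dd x.
\]
Their sum yields the first inequality in \eqref{calibrates} for $-\partial_tu$. The second one follows from
\[
J(u(t))=|W'|\int_{\R^2}\bigl(\phi_W(\nabla\tilde u)+(N-2)\tilde u\bigr)\dd x'\le|W'|\int_{\R^2}(f+N-2)\tilde u\dd x'.
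\]
So $u$ solves the TVF on $[-T,0]$ in this case too.

In both cases $u(t)\ne0$ for $t<0$, and $u(0)=0$. Extending $u$ by zero and shifting time by $T$ gives a solution with the stated regularity. We keep the negative time variable for the last step.

\emph{Step 3: the profiles.} We omit the factor $\one_{W'}$ when $N\ge3$. By the layer cake formula,
\begin{equation}\label{cake}
\frac{u(t)}{|t|}=\int_{2-N}^{M(t)/|t|}\one_{Q(\lambda|t|,t)\cap\{U\ge\lambda|t|\}}\dd\lambda.
\end{equation}
For $\bar c\in\mathcal C$ and $\rho\in[1,4]$, let $Q_{\bar c}(\rho)=Q[H]$, where
\[
H_0=\eps\qquad\text{and}\qquad H_i=\nu_i\cdot\bigl(\rho(p_i+e_2)+\bar c(\rho)e_1+\delta(\rho)e_2\bigr)\quad\text{for }1\le i\le m.
\]
These polygons increase with $\rho$. Let $\rho_\lambda=1/\lambda$ for $\frac14\le\lambda\le1$, $\rho_\lambda=1$ for $\lambda>1$, and $\rho_\lambda=4$ for $\lambda<\frac14$. Let $Z_\lambda=\{U>0\}$ for $\lambda>0$, and $Z_\lambda=\{U\ge0\}$ for $\lambda<0$.

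Let $t\uparrow0$ along a sequence on which $c(\cdot,-\log|t|)\to\bar c\in\mathcal K$. The solution $\rho$ of $S(\rho,t)=\lambda|t|$ tends to $\rho_\lambda$, and so $\tau(\rho,t)\to\infty$. By Lemma \ref{estimates} and the definition of $H_0$, the polygons $Q(\lambda|t|,t)$ converge to $Q_{\bar c}(\rho_\lambda)$. The sets $\{U\ge\lambda|t|\}$ converge monotonically to $Z_\lambda$. In the same way, $\Lambda(M(t),t)$ converges as $t\uparrow0$ to
\[
\Lambda_0=\frac{P(Q_{\bar c}(1))}{|Q_{\bar c}(1)\cap\{U>0\}|},
\]
which does not depend on $\bar c$. Hence $M(t)/|t|\to\Lambda_0$. By \eqref{cake} and dominated convergence, $u(t)/|t|$ converges in $L^2$ along the sequence to
\[
w_{\bar c}=\int_{2-N}^{\Lambda_0}\one_{Q_{\bar c}(\rho_\lambda)\cap Z_\lambda}\dd\lambda.
\]
Since $\mathcal H$ is compact, it follows that $\omega(u)=\{w_{\bar c}:\bar c\in\mathcal K\}$.

The map $\bar c\mapsto w_{\bar c}$ is continuous. To see that it is injective, note that the sets in the last integral are nested, so $w_{\bar c}$ determines them up to null sets for almost every $\lambda$. Let $\rho\in[2,3]$ and let $x\in Q_{\bar c}(\rho)$ with $x_2>5\eps$. For $i\in\{1,m\}$ we have $t_i(x)=-T$ and $\nu_i\cdot x\le h_i(4,-T)$. Hence $U(x)\ge T/4>0$. Thus $w_{\bar c}$ determines the top side of $Q_{\bar c}(\rho)$ for almost every $\rho\in[2,3]$. The midpoint of this side has first coordinate $\bar c(\rho)$, so $w_{\bar c}$ determines $\bar c$. A continuous injection on a compact space is a homeomorphism onto its image, and the proof is complete.
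\end{proof}

We finish with two consequences. The first concerns regularity in time.

\begin{corollary}
Let $u$ be a solution given by Theorem \ref{main} for a space $\mathcal K$ with more than one point, and let $T$ be its extinction time. Then there is $\varphi\in C_c^\infty(\R^N)$ such that $I(t)=\int u(t)\varphi\dd x$ has no left derivative at $T$. In particular, $\partial_t^2u$ is not a Radon measure on $\R^N\times(0,\infty)$.
\end{corollary}

\begin{proof}
Choose $\varphi$ that separates two elements of $\omega(u)$. Then $I(t)/(T-t)$ has no limit as $t\uparrow T$. If $\partial_t^2u$ were a Radon measure, then $I'$ would have bounded variation near $T$, and $I$ would have a left derivative there.
\end{proof}

The second consequence concerns boundary value problems in an open set $\Omega\subset\R^2$. The Dirichlet problem is the gradient flow of $J$ on the functions that vanish outside $\Omega$. The Neumann problem is the gradient flow of $\|Du\|(\Omega)$ in $L^2(\Omega)$.

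\begin{corollary}
Let $W$ and $\mathcal K$ be as in Theorem \ref{main}, and let $\Omega\subset\R^2$ be a nonempty open set. The Dirichlet problem and the Neumann problem in $\Omega$ each have a Lipschitz solution, compactly supported in $\Omega$, whose set of extinction profiles is homeomorphic to $\mathcal K$.
\end{corollary}

\begin{proof}
Let $u$ be the solution in Theorem \ref{main}(i). Then $\kappa^{-1}u((x-x_0)/\kappa,t)$ is a solution for every $\kappa>0$. If $x_0\in\Omega$ and $\kappa$ is small, it is supported in $\Omega$ and solves the Dirichlet problem.

For the Neumann problem, take two disjoint closed discs of radius $r$ whose convex hull lies in $\Omega$. Let $u_1,u_2$ be the rescaled solutions placed at their centers, with $\kappa$ small compared with $r$. For almost every $t$, the nonnegative functions $f_j=-\partial_tu_j(t)$ calibrate $u_j(t)$, and they have the same integral $A\le C\kappa$. Let $E=\{g>s\}$, where $s$ is a regular value of a function $g\in C^\infty(\Omega)$. We claim that
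\begin{equation}\label{dipole}
\Bigl|\int_E(f_1-f_2)\dd x\Bigr|\le\|D\one_E\|(\Omega).
\end{equation}
This is clear if the right-hand side is at least $A$. Otherwise $\Omega\cap\partial E$ has length at most $C\kappa$. It then misses a circle with radius in $(r/2,r)$ around each center, and a segment parallel to the line of centers that joins these circles. Both sides of \eqref{dipole} are unchanged when $E$ is replaced by $\Omega\setminus E$, so we may assume that both circles lie outside $E$. Let $E_j$ be the part of $E$ inside the $j$th circle. Then
\[
0\le\int_Ef_j\dd x\le P(E_j)\le\|D\one_E\|(\Omega)\quad\text{for }j=1,2,
\]
and \eqref{dipole} follows.

By the coarea formula and approximation, $\int_\Omega(f_1-f_2)g\dd x\le\|Dg\|(\Omega)$ for every $g\in L^2(\Omega)$. Equality holds for $g=u_1(t)-u_2(t)$, because the supports are disjoint. Hence $u_1-u_2$ solves the Neumann problem, and its set of extinction profiles is homeomorphic to $\omega(u)$.
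\end{proof}

\end{document}
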